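\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tm}{T_{\rm max}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tensor-valued sensitivities and power-type consumption]{Bounded solutions of chemotaxis systems with tensor-valued sensitivities and power-type consumption in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully parabolic system $n_t=\nabla\cdot(\nabla n-nS(x,n,c)\nabla c)$, $c_t=\Delta c-n^sc$ with no-flux conditions in a bounded smooth domain of dimension $d\ge2$. The sensitivity $S$ is a bounded matrix on which no sign, symmetry or decay is imposed. For $s\ge2$, we prove that initial data of any size give a global bounded classical solution. For $1\le s<2$, the same holds if $\sup|S|\cdot\|c_0\|_{L^\infty}<\pi\sqrt{2/(2-s)}$. For linear consumption this gives the threshold $\pi\sqrt2$ in every dimension, whereas the earlier thresholds tend to zero as $d\to\infty$. The main step is a local regularity criterion which needs a coupled functional $\int n^p\phi(c)$ only for one exponent $p>1-\frac s2$ in $(0,1)$.
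\end{abstract}
\maketitle

\section{Introduction}
Bacteria swimming near a surface drift partly across the gradient of the nutrient that attracts them. In macroscopic models this effect turns the chemotactic sensitivity into a matrix, which may vary in space \cite{XO}.

We consider such a sensitivity together with a consumption rate of power type:
\begin{equation}\label{SYS}
\left\{
\begin{array}{ll}
n_t=\nabla\cdot(\nabla n-nS(x,n,c)\nabla c),\qquad& x\in\Omega,\ t>0,\\[1mm]
c_t=\Delta c-n^sc,& x\in\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded smooth domain, $s\ge1$, $n$ is the cell density, and $c$ is the signal concentration. With $\nu$ the outer unit normal, we prescribe
\begin{equation}\label{BC}
(\nabla n-nS\nabla c)\cdot\nu=\nabla c\cdot\nu=0\ \text{ on }\partial\Omega,\qquad (n,c)|_{t=0}=(n_0,c_0).
\end{equation}

When $S$ is the identity, $s=1$ and $\Omega$ is convex, solutions satisfy
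\begin{equation}\label{ENT}
\frac{d}{dt}\int_\Omega\Big(n\log n+\frac{|\nabla c|^2}{2c}\Big)+\int_\Omega\Big(\frac{|\nabla n|^2}{n}+c|D^2\log c|^2+\frac{n|\nabla c|^2}{2c}\Big)\le0 .
\end{equation}
Shi, Wang and Yang \cite{SWY} recently used a localized form of this inequality to prove large-data classical solvability of that scalar problem in all dimensions, without convexity. Exponents $s>1$ were studied by Corr\^ea Vianna Filho and Guill\'en-Gonz\'alez \cite{CG}, again for scalar sensitivity and by means of an energy inequality. They obtained strong solutions for $d=2$ and weak solutions for $d=3$; see \cite{BPG} for a fluid-coupled version.

For a general matrix $S$, the cancellation behind \eqref{ENT} is lost, and the results we know of concern $s=1$. Large data give generalized solutions \cite{W15}, which are eventually smooth in convex planar domains \cite{W21}. Their further regularity is described as widely open in the survey \cite{LW23}. Classical solutions are known under an algebraic decay of $S$ in $n$ \cite{Z}, or for a small initial signal \cite{LSWX,Z}. The small-signal theory in higher dimensions follows Tao \cite{T} and uses functionals $\int n^p\phi(c)$ with $p>d/2$. Its thresholds therefore shrink with the dimension. For unit scalar sensitivity, they are $1/(6(d+1))$ in \cite{T} and $\pi/\sqrt{2(d+1)}$ in \cite{BK}.

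Our aim is to obtain classical solutions in every dimension without an energy inequality or any structure of $S$. We show that the requirement $p>d/2$ can be replaced by $p>1-\frac s2$. For $s\ge2$ this allows $p$ to be arbitrarily small, and every smallness condition disappears. A concave functional controls the chemotactic flux (Lemma~\ref{LCONC}), and the flux controls the local mass at all scales (Lemma~\ref{LMOR}). Near every point, the signal is close to a solution of the heat equation at one of boundedly many scales (Proposition~\ref{PSMALL}). At that scale, a De Giorgi iteration in the levels of both unknowns gives all $L^P$ bounds for $n$ (Proposition~\ref{PREG}).

Some ingredients have antecedents. Coupled powers with $p<1$ were used by Lankeit and Winkler \cite{LW17} to construct generalized solutions, and cosine weights with $p>1$ occur in \cite{SWY}. Ahn, Kang and Lee \cite[Prop.~1]{AKL} derived local smallness from the boundedness of $c$ and the sign of the consumption term in a parabolic-elliptic system, and combined it with localized estimates in the plane. Proposition~\ref{PSMALL} is a statement of this type. Its proof uses heat kernel averages of $c$, as in \cite{SWY}.

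Throughout, $|S|$ is the operator norm, and we assume
\begin{equation}\label{HS}
S\in C^2(\overline\Omega\times[0,\infty)^2;\R^{d\times d}),\qquad |S(x,u,v)|\le S_0(v)\ \text{ with }S_0\in C([0,\infty)),
\end{equation}
\begin{equation}\label{HD}
0\le n_0\in C(\overline\Omega),\qquad 0\le c_0\in W^{1,\infty}(\Omega),\qquad n_0\not\equiv0,\quad c_0\not\equiv0 .
\end{equation}
We write
\[
\gamma:=\|c_0\|_{L^\infty(\Omega)},\qquad K:=\sup\{|S(x,u,v)|:\ x\in\overline\Omega,\ u\ge0,\ 0\le v\le\gamma\}.
\]
The first theorem says that quadratic consumption excludes blow-up.

\begin{theorem}\label{T1}
Let $d\ge2$ and $s\ge2$, and assume \eqref{HS}--\eqref{HD}. Then \eqref{SYS}--\eqref{BC} has a unique non-negative global solution with
\begin{equation}\label{CLASS}
\begin{aligned}
&n,c\in C(\overline\Omega\times[0,\infty))\cap C^{2,1}(\overline\Omega\times(0,\infty)),\\
&\sup_{t>0}\big(\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)<\infty .
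\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The a priori estimates use $S$ only through $|S\nabla c|\le K|\nabla c|$. Attraction, repulsion and rotation by any angle are all allowed. The matrix need not vanish on $\partial\Omega$, and $\Omega$ need not be convex. Already for $S=I$ and $d=3$, the theorem gives classical solutions where \cite{CG} gives weak ones.
\end{remark}

Below the quadratic rate we need a bound on $K\gamma$, but not one that involves $d$, $\Omega$ or $n_0$.

\begin{theorem}\label{T2}
Let $d\ge2$ and $1\le s<2$, and assume \eqref{HS}--\eqref{HD}. If
\begin{equation}\label{THR}
K\gamma<\pi\sqrt{\frac{2}{2-s}},
\end{equation}
then \eqref{SYS}--\eqref{BC} has a unique non-negative global solution satisfying \eqref{CLASS}. For $s=1$, the condition reads $K\gamma<\pi\sqrt2$.
\end{theorem}

\begin{remark}
For $p>1$, identity \eqref{SQUARE} below makes $\int n^p\phi(c)$ monotone when $\sqrt p\,K\gamma<\pi$. Letting $p\downarrow d/2$, as suggested in \cite{LW23}, leads to the threshold $\pi\sqrt{2/d}$ for $s=1$. Theorem~\ref{T2} exceeds this by the factor $\sqrt d$.
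\end{remark}

\begin{remark}
We do not decide what happens for $s<2$ when \eqref{THR} fails. In particular, linear consumption with a general matrix and an arbitrarily large signal is not covered. No optimality is claimed for the exponent $2$ or for the constant in \eqref{THR}.
\end{remark}

Section~\ref{S2} treats local solvability, Section~\ref{S3} contains the localized estimates, and Section~\ref{S4} proves both theorems. We use the notation $b:=S(x,n,c)\nabla c$ and
\[
q:=\frac{d+3}{d+2},\qquad q':=d+3 .
\]

\section{Local existence}\label{S2}
Let $G(x,y,t)$ be the kernel of the Neumann heat semigroup $e^{t\Delta}$ on $\Omega$. We start from the following standard result.

\begin{lemma}\label{LLOC}
Let $s\ge1$ and assume \eqref{HS}--\eqref{HD}. There are $\Tm\in(0,\infty]$ and a unique solution
\[
n,c\in C(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm))
\]
of \eqref{SYS}--\eqref{BC} with $c\in L^\infty_{\rm loc}([0,\Tm);W^{1,\infty}(\Omega))$. For $t>0$,
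\[
n>0,\qquad 0<c\le\gamma\quad\text{in }\overline\Omega,\qquad \int_\Omega n(\cdot,t)=\int_\Omega n_0 .
\]
For $0\le t_1<t<\Tm$,
\begin{align}
n(\cdot,t)&=e^{(t-t_1)\Delta}n(\cdot,t_1)+\int_{t_1}^t\!\int_\Omega\nabla_yG(\cdot,y,t-\tau)\cdot(nb)(y,\tau)\,dy\,d\tau,\label{DN}\\
c(\cdot,t)&=e^{(t-t_1)\Delta}c(\cdot,t_1)-\int_{t_1}^te^{(t-\tau)\Delta}(n^sc)(\cdot,\tau)\,d\tau.\label{DC}
\end{align}
If $\Tm<\infty$, then $n$ is unbounded on $\Omega\times(0,\Tm)$.
\end{lemma}

We recall the classical Gaussian bounds; see \cite{M} for the upper bounds and \cite{CK} for the lower bound.

\begin{lemma}\label{LG}
The kernel $G$ is symmetric and $\int_\Omega G(x,y,t)\,dy=1$. There is $C=C(\Omega)$ such that, for $x,y\in\overline\Omega$ and $0<t\le1$,
\begin{align}
G+\sqrt t\,(|\nabla_xG|+|\nabla_yG|)+t|\partial_tG|&\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\label{GU}\\
G&\ge C^{-1}t^{-d/2}e^{-C|x-y|^2/t}.\label{GL}
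\end{align}
\end{lemma}

Since $q<\frac{d+2}{d+1}$, it follows from \eqref{GU} that
\begin{equation}\label{GQ}
\sup_{x\in\overline\Omega}\big\|(G+|\nabla_xG|+|\nabla_yG|)(x,\cdot,\cdot)\big\|_{L^q(\Omega\times(0,1))}\le C .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{LLOC}]
Replace $n^s$ by $|n|^s$ and extend $S$ to a $C^2$ function on $\overline\Omega\times\R^2$. By \eqref{GU}, the right-hand sides of \eqref{DN}--\eqref{DC} with $t_1=0$ define a contraction on a ball of the space of continuous pairs $(n,c)$ on $\overline\Omega\times[0,T]$ with bounded $\nabla c$. The time $T$ depends on the data only through $\|n_0\|_{L^\infty}$ and $\|c_0\|_{W^{1,\infty}}$. Every solution in the stated class satisfies \eqref{DN}--\eqref{DC}, which gives uniqueness.

For positive times we apply linear parabolic theory \cite{LSU,L}. The function $n$ is a bounded weak solution of a conormal problem with bounded drift, so it is H\"older continuous. Hence $c\in C^{2+\theta,1+\theta/2}$ for some $\theta\in(0,1)$, and $b$ is H\"older continuous. The conormal Schauder estimate gives $n\in C^{1+\theta,(1+\theta)/2}$, and the Schauder estimate for the Neumann problem then gives $n\in C^{2,1}$.

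Testing with the negative part of $n$ shows $n\ge0$. The remaining pointwise bounds follow from the maximum principle and Hopf's lemma, and the mass identity follows by integration. By \eqref{DC}, $\nabla c$ stays bounded as long as $n$ does, which yields the last assertion.
\end{proof}

\section{Localized estimates in general dimensions}\label{S3}
In this section $(n,c)$ is the solution of Lemma~\ref{LLOC}, and we assume that there is a number $p$ with
\begin{equation}\label{HP}
0<p<1,\qquad p>1-\frac s2,\qquad pK^2\gamma^2<\pi^2 .
\end{equation}
We set
\[
\alpha:=\frac{2-p}{p+s}\in(0,1),\qquad \D:=|\nabla\log n|^2+c^{-\alpha}|\nabla c|^2+n^sc ,
\]
so that $|\nabla c|^2\le\gamma^\alpha\D$. We also fix $t_*\in(0,\min\{1,\Tm\})$ and $r_*:=\sqrt{t_*}/6$.

A \emph{frame} is a triple $(x_0,t_0,r)\in\overline\Omega\times[t_*,\Tm)\times(0,r_*]$. To work in a frame means to replace $n,c,b$ by
\[
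r^{2/s}n(x_0+rx,t_0+r^2t),\qquad c(x_0+rx,t_0+r^2t),\qquad r\,b(x_0+rx,t_0+r^2t),
\]
for $x\in\widetilde\Omega:=(\Omega-x_0)/r$ and $-25\le t\le0$. We keep the letters $n,c,b$, and form $\D$ from the new functions. They satisfy
\begin{equation}\label{FR}
n_t=\nabla\cdot(\nabla n-nb),\qquad c_t=\Delta c-n^sc,\qquad |b|\le K|\nabla c|,
\end{equation}
with $(\nabla n-nb)\cdot\nu=\nabla c\cdot\nu=0$ on $\partial\widetilde\Omega$. By scaling, \eqref{GU}--\eqref{GQ} hold on $\widetilde\Omega$ for times up to $25$, with constants independent of the frame. In a frame we write
\[
B_\rho:=\widetilde\Omega\cap\{|x|<\rho\},\qquad Q_\rho:=B_\rho\times(-\rho^2,0),
\]
and we define the \emph{deficit}
\[
w(\cdot,t):=e^{(t+16)\Delta}c(\cdot,-16)-c(\cdot,t),\qquad -16\le t\le0 .
\]
By the comparison principle and \eqref{GU},
\begin{equation}\label{W}
w_t=\Delta w+n^sc,\quad \nabla w\cdot\nu=0,\quad 0\le w\le\gamma,\quad |\nabla w+\nabla c|\le C\ \text{ for }t\ge-9 .
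\end{equation}
Constants $C$ may depend on $\Omega,s,p,K,\gamma,t_*$ and $\sup_{t\le t_*}\|n(\cdot,t)\|_{L^\infty}$, the last taken in the original variables. They never depend on the frame.

We first show that, at every point, the deficit is small at some scale which is bounded from below.

\begin{proposition}\label{PSMALL}
Given $\delta,\varepsilon>0$, there is $r_0\in(0,r_*]$ with the following property. For all $x_0\in\overline\Omega$ and $t_0\in[t_*,\Tm)$ there is $r\in[r_0,r_*]$ such that, in the frame $(x_0,t_0,r)$,
\[
|Q_3\cap\{w>\delta\}|\le\varepsilon .
\]
\end{proposition}
\begin{proof}
In the original variables let
\[
m(\tau):=\big(e^{\tau\Delta}c(\cdot,t_0-\tau)\big)(x_0),\qquad 0<\tau\le t_0 .
\]
By \eqref{DC}, $m$ is non-decreasing, and it takes values in $[0,\gamma]$. In the frame $(x_0,t_0,r)$ we have
\[
\big(e^{\tau\Delta}w(\cdot,-\tau)\big)(0)=m(16r^2)-m(\tau r^2),\qquad 0<\tau<16 .
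\]
Choose $\vartheta\in(0,1)$ with $\vartheta\,|\{x\in\R^d:|x|<3\}|\le\varepsilon/2$. For $\vartheta\le\tau\le9$, \eqref{GL} gives
\[
\int_{B_3}w(\cdot,-\tau)\le C_\vartheta\big(m(16r^2)-m(\vartheta r^2)\big).
\]
Hence, by Chebyshev's inequality,
\[
|Q_3\cap\{w>\delta\}|\le\frac\varepsilon2+\frac{9C_\vartheta}{\delta}\big(m(16r^2)-m(\vartheta r^2)\big).
\]
Along the radii $r=(\vartheta/16)^{i/2}r_*$, $0\le i<N$, the differences in the last bracket telescope. One of them is therefore at most $\gamma/N$. It suffices to take $N\ge18C_\vartheta\gamma/(\delta\varepsilon)$ and $r_0=(\vartheta/16)^{N/2}r_*$.
\end{proof}

The next lemma is our localization tool. It matters that the coefficient of $g$ does not depend on $\rho-\rho'$.

\begin{lemma}\label{LCUT}
In a frame, let $1\le\rho'<\rho\le4$. On $\overline{\widetilde\Omega}\times[-\rho^2,0]$ let $0\le f\in C^{2,1}$ and $J\in C^{1,0}$, let $E,g\ge0$ be bounded and measurable, and suppose that
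\[
f_t+E\le\nabla\cdot(\nabla f-J)+g,\qquad(\nabla f-J)\cdot\nu=0\ \text{ on }\partial\widetilde\Omega .
\]
Then
\[
\|f\|_{L^q(Q_{\rho'})}+\iint_{Q_{\rho'}}E\le C\iint_{Q_\rho}g+\frac{C}{(\rho-\rho')^2}\iint_{Q_\rho}(f+|J|).
\]
\end{lemma}
\begin{proof}
Let $u=e^{\epsilon(\rho-\rho')^2\Delta}\one_{B_{(\rho+\rho')/2}}$. For a small fixed $\epsilon$, \eqref{GU} shows that $u\ge\frac34$ in $B_{\rho'}$, that $u\le\frac14$ outside $B_\rho$, and that $|\nabla u|^2+|\Delta u|\le C(\rho-\rho')^{-2}$. Composing $u$ with a fixed smooth function and multiplying by a cut-off in time, we obtain $0\le\zeta\le1$ which equals $1$ on $Q_{\rho'}$, vanishes outside $Q_\rho$ for $t<0$, and satisfies
\[
\nabla\zeta\cdot\nu=0,\qquad|\zeta_t|+|\nabla\zeta|+|\Delta\zeta|\le C(\rho-\rho')^{-2}.
\]
Given $0\le\psi\in C_0^\infty(Q_{\rho'})$ with $\|\psi\|_{L^{q'}}\le1$, put
\[
\varphi(\cdot,t)=1+\int_t^0e^{(\tau-t)\Delta}\psi(\cdot,\tau)\,d\tau .
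\]
Then $\varphi_t+\Delta\varphi=-\psi$ and $\nabla\varphi\cdot\nu=0$. By \eqref{GQ}, $1\le\varphi\le C$ and $|\nabla\varphi|\le C$. We test with $\zeta\varphi$ and drop the non-negative term at $t=0$:
\[
\iint(f\psi+E\zeta\varphi)\le\iint\Big(f\big[(\zeta_t+\Delta\zeta)\varphi+2\nabla\zeta\cdot\nabla\varphi\big]+J\cdot\nabla(\zeta\varphi)+g\zeta\varphi\Big).
\]
Taking the supremum over $\psi$ proves the claim.
\end{proof}

We shall apply this to functions $f=F(n,z)$, where $z$ is either $c$ or $w$. The chain rule gives
\begin{equation}\label{CH}
f_t+\Q[f]=\nabla\cdot(\nabla f-J),\qquad J=nF_nb,\qquad(\nabla f-J)\cdot\nu=0,
\end{equation}
where
\[
\Q[f]=F_{nn}\nabla n\cdot(\nabla n-nb)+F_{nz}\nabla z\cdot(2\nabla n-nb)+F_{zz}|\nabla z|^2-F_z(z_t-\Delta z).
\]
We extend $\Q$ and $J$ to sums of such functions by linearity.

\begin{lemma}\label{LCONC}
There are $\kappa>0$ and $\phi\in C^1([0,\gamma])\cap C^2((0,\gamma])$ with $0<\phi\le1$ such that the following holds in every frame. For $\lambda\ge1$ and $y:=n/\lambda$,
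\begin{align}
\Q[-y^p\phi(c)]&\ge\kappa\,y^p\D,\label{CONC}\\
y|\nabla c|&\le\lambda^{-s\alpha/2}\,(y^p\D+1).\label{FLUX}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{HP} there is $\omega>0$ with $pK^2/4<\omega^2$ and $\omega\gamma<\pi/2$. Let
\[
\Phi(v)=\cos(\omega v)-\epsilon\,(v+v^{2-\alpha}),\qquad\phi=\Phi^{1-p},
\]
with $\epsilon>0$ so small that $\Phi>0$ on $[0,\gamma]$. Then $\Phi\le1$, and
\[
-\frac{\Phi'}{\Phi}\ge\epsilon,\qquad-\frac{\Phi''}{\Phi}\ge\omega^2+\epsilon(1-\alpha)v^{-\alpha}.
\]
We have $\phi'/\phi=(1-p)\Phi'/\Phi$ and $\phi''/\phi=(1-p)\big(\Phi''/\Phi-p(\Phi'/\Phi)^2\big)$. Inserting these in the definition of $\Q$ and completing the square, we find
\begin{equation}\label{SQUARE}
\frac{\Q[-y^p\phi(c)]}{(1-p)y^p\phi(c)}
=p\Big|\nabla\log n-\frac b2-\frac{\Phi'}{\Phi}\nabla c\Big|^2-\frac p4|b|^2-\frac{\Phi''}{\Phi}|\nabla c|^2-\frac{\Phi'}{\Phi}n^sc .
\end{equation}
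Since $\frac p4|b|^2\le\omega^2|\nabla c|^2$, the last three terms together are at least
\[
\epsilon(1-\alpha)c^{-\alpha}|\nabla c|^2+\epsilon n^sc .
\]
Also, $|\nabla\log n|^2$ is at most twice the square in \eqref{SQUARE} plus $C|\nabla c|^2$. This proves \eqref{CONC}.

By the definition of $\alpha$,
\[
y^{2-p}c^\alpha=\lambda^{-s\alpha}(y^pn^sc)^\alpha\le\lambda^{-s\alpha}(y^pn^sc+1).
\]
Thus \eqref{FLUX} follows from Young's inequality in the form
\[
y|\nabla c|\le\lambda^{-s\alpha/2}\,y^pc^{-\alpha}|\nabla c|^2+\lambda^{s\alpha/2}\,y^{2-p}c^\alpha .\qedhere
\]
\end{proof}

The dissipation in \eqref{CONC} is bounded by a sublinear power of the local mass, and by \eqref{FLUX} so is the flux. This closes an estimate at all scales at once.

\begin{lemma}\label{LMOR}
In every frame,
\[
\iint_{Q_4}\big(n+n^p\D\big)+\|n\|_{L^q(Q_3)}\le C .
\]
\end{lemma}
\begin{proof}
Fix $T\in(t_*,\Tm)$. In the original variables, define the finite number
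\[
\A:=1+\sup\Big\{r^{\frac2s-d}\int_{\Omega\cap\{|y-x|<r\}}n(y,t)\,dy:\ x\in\overline\Omega,\ 0<r\le1,\ 0\le t\le T\Big\}.
\]
In a frame with $t_0\le T$ we have $\int_{B_5}n\le C\A$ for $-25\le t\le0$. By H\"older's inequality, $\int_{B_5}n^p\le C\A^p$.

Apply \eqref{CH} to $f=-n^p\phi(c)$, for which $|\nabla f-J|\le Cn^p\D^{1/2}$. Test with $\zeta^2$, where $\zeta$ is a standard cut-off for $Q_4$ in $Q_5$. By \eqref{CONC},
\[
\kappa\iint n^p\D\zeta^2\le\int_{B_5}n^p(\cdot,0)+C\iint_{Q_5}n^p\big(\D^{1/2}\zeta+1\big).
\]
Young's inequality and \eqref{FLUX} with $\lambda=1$ give
\begin{equation}\label{AP}
\iint_{Q_4}\big(n^p\D+n|\nabla c|\big)\le C\A^p .
\end{equation}
In the original variables, this implies
\begin{equation}\label{APO}
\int_{t-R^2}^t\int_{\Omega\cap\{|y-z|<R\}}n|b|\le C\A^pR^{d+1-\frac2s}
\end{equation}
for $z\in\overline\Omega$, $t_*\le t\le T$ and $0<R\le4r_*$.

Now let $t_*\le t\le T$ and $r\le r_*$. We apply $e^{r^2\Delta}$ to \eqref{DN} with $t_1=t-r_*^2$. By \eqref{GU} and mass conservation,
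\[
\big(e^{r^2\Delta}n(\cdot,t)\big)(x)\le C+\int_{t-r_*^2}^t\int_\Omega|\nabla_yG(x,y,r^2+t-\tau)|\,n|b|\,dy\,d\tau .
\]
Split the time integral into the sets where $R^2\le r^2+t-\tau<4R^2$, with $R=2^ir\le\sqrt2\,r_*$ and $i\ge0$. On such a set, the kernel is at most $CR^{-d-1}e^{-|x-y|^2/(CR^2)}$. Cover $\Omega$ by balls of radius $2R$ centered at a maximal $2R$-separated subset of $\overline\Omega$, and use \eqref{APO} on each ball. The Gaussian factors have a bounded sum, so this set contributes at most $C\A^pR^{-2/s}$. Summing over $i$ and using \eqref{GL}, we obtain
\[
r^{-d}\int_{\Omega\cap\{|y-x|<r\}}n(y,t)\,dy\le C+C\A^pr^{-2/s}.
\]
In the definition of $\A$, radii $r>r_*$ are controlled by mass conservation, and times $t<t_*$ by the boundedness of $n$ on $[0,t_*]$. Therefore $\A\le C\A^p$. Since $p<1$, we get $\A\le C$, independently of $T$.

The bound for the integral now follows from \eqref{AP}. The $L^q$ bound follows from \eqref{AP} and Lemma~\ref{LCUT} with $f=n$, $J=nb$ and $E=g=0$.
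\end{proof}

For $\lambda\ge1$, $k>0$ and $1\le\rho\le3$, we measure the upper levels of the density and of the deficit by
\begin{align*}
V(\lambda,\rho)&:=\iint_{Q_\rho\cap\{n>\lambda\}}\Big(\frac n\lambda\Big)^p\D+\Big\|\frac n\lambda\Big\|_{L^q(Q_\rho\cap\{n>\lambda\})},\\
U(k,\rho)&:=\iint_{Q_\rho\cap\{w>k\}}|\nabla w|^2+|Q_\rho\cap\{w>k\}|^{1/q}.
\end{align*}
Both are non-increasing in the first variable and non-decreasing in the second. By Lemma~\ref{LMOR}, there is $M\ge1$ such that, in every frame,
\begin{equation}\label{VM}
V(\lambda,\rho)\le M,\qquad|Q_3\cap\{n>\lambda\}|\le M/\lambda .
\end{equation}

The following lemma shows that $V$ decays at any prescribed rate, up to an error supported where the deficit is not small.

\begin{lemma}\label{LV}
Let $\mu:=\min\{1-\frac1q,\frac{s\alpha}2\}$. There is $C_1\ge1$ such that, in every frame, for all $\lambda\ge1$, $\delta\in(0,1)$ and $1\le\rho'<\rho\le3$,
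\[
V(8\lambda,\rho')\le C_1\Big(\delta+\frac{\lambda^{-\mu}}{(\rho-\rho')^2}\Big)V(\lambda,\rho)+C_1U(\delta,\rho).
\]
\end{lemma}
\begin{proof}
Let $y=n/\lambda$. No constant in this proof depends on $\lambda$, $\delta$, $\rho$ or $\rho'$. Fix smooth functions $\xi,\eta,\chi:[0,\infty)\to[0,1]$ such that
\begin{itemize}
\item $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$;
\item $\eta=0$ on $[0,4]$ and $\eta=1$ on $[5,\infty)$;
\item $\chi$ is supported in $(2,6)$ and $\chi=1$ on $[3,5]$.
\end{itemize}
The function $H(y)=\int_0^y(y-v)\chi(v)\,dv$ vanishes on $[0,2]$ and has bounded derivative. For $y\ge4$, it satisfies $H(y)\ge y-\frac72\ge y/8$. Given $L\ge16$, set
\[
f_1=LH(y)-\eta(y)y^p\phi(c).
\]
Then $f_1\ge0$, and $f_1\ge y$ where $y\ge4$. Young's inequality gives
\[
\Q[H(y)]=\chi(y)\nabla y\cdot(\nabla y-yb)\ge\tfrac12\chi(y)|\nabla y|^2-C|\nabla c|^2\one_{\{y>2\}}.
\]
The terms of $\Q[-\eta y^p\phi]$ which contain derivatives of $\eta$ involve $\phi$ and $\phi'$ but not $\phi''$. Hence, by \eqref{CONC},
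\[
\Q[-\eta(y)y^p\phi(c)]\ge\kappa\eta(y)y^p\D-C\big(|\nabla y|^2+|\nabla c|^2\big)\one_{\{4<y<5\}}.
\]
We fix $L$ large enough to absorb the term $|\nabla y|^2$. With some $C_2>0$, we obtain
\begin{equation}\label{F1}
\Q[f_1]\ge\kappa y^p\D\,\one_{\{y>5\}}-C_2|\nabla c|^2\one_{\{y>2\}}.
\end{equation}

To compensate the last term, choose $\Gamma\in C^2([0,\infty))$ with $\Gamma(0)=\Gamma'(0)=0$, $0\le\Gamma''\le1$, $\Gamma''=1$ on $[0,\delta]$, and $\Gamma''=0$ on $[2\delta,\infty)$. On $[0,\gamma]$ we have $0\le\Gamma'\le2\delta$ and $0\le\Gamma\le2\gamma\delta$. For $f_2=\xi(y)\Gamma(w)$,
\[
\Q[f_2]=\xi\Gamma''|\nabla w|^2-\xi\Gamma'n^sc+\xi''\Gamma\,\nabla y\cdot(\nabla y-yb)+\xi'\Gamma'\,\nabla w\cdot(2\nabla y-yb).
\]
The last two terms are supported in $\{1<y<2\}$, where $|\nabla y|^2\le4\D$. By \eqref{W}, $|\nabla w|^2\le C(\D+1)$ for $t\ge-9$. For these times, therefore,
\begin{equation}\label{F2}
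\Q[f_2]\ge|\nabla w|^2\one_{\{y>2,\ w\le\delta\}}-C\delta(\D+1)\one_{\{y>1\}}.
\end{equation}

Put $f=f_1+2C_2f_2$. Since $|\nabla c|^2\le2|\nabla w|^2+C$, \eqref{F1} and \eqref{F2} give
\[
\Q[f]\ge\kappa y^p\D\,\one_{\{y>5\}}-C(\delta\D+1)\one_{\{y>1\}}-2C_2|\nabla w|^2\one_{\{w>\delta\}}.
\]
Moreover, $0\le f\le Cy\one_{\{y>1\}}$, $f\ge y$ where $y\ge4$, and $|J|\le Cy|\nabla c|\one_{\{y>1\}}$. By \eqref{CH} and Lemma~\ref{LCUT},
\[
V(8\lambda,\rho')\le C\delta V(\lambda,\rho)+CU(\delta,\rho)+\frac C{(\rho-\rho')^2}\iint_{Q_\rho\cap\{y>1\}}\big(y+y|\nabla c|\big).
\]
H\"older's inequality with \eqref{VM}, and then \eqref{FLUX}, yield
\begin{align*}
\iint_{Q_\rho\cap\{y>1\}}y&\le(M/\lambda)^{1-\frac1q}\,V(\lambda,\rho),\\
\iint_{Q_\rho\cap\{y>1\}}y|\nabla c|&\le\lambda^{-s\alpha/2}V(\lambda,\rho)+\iint_{Q_\rho\cap\{y>1\}}y .
\end{align*}
Inserting these two bounds completes the proof.
\end{proof}

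Conversely, the deficit is controlled by the density. Here we gain from $p>0$.

\begin{lemma}\label{LU}
In every frame, for $0<k<k'\le1$, $1\le\rho'<\rho\le3$ and $\lambda,\ell\ge1$,
\[
U(k',\rho')\le\frac{C}{(k'-k)^3(\rho-\rho')^2}\Big((\lambda\ell)^s\,|Q_\rho\cap\{w>k\}|+\ell^{-p}\,V(\lambda,\rho)\Big).
\]
\end{lemma}
\begin{proof}
The function $f=(w-k)_+^3$ satisfies $\nabla f\cdot\nu=0$ and
\[
f_t+6(w-k)_+|\nabla w|^2=\Delta f+3(w-k)_+^2\,n^sc .
\]
On $\{w>k'\}$, both $f$ and $6(w-k)$ are at least $(k'-k)^3$. Since $w\le\gamma$, Lemma~\ref{LCUT} gives
\[
(k'-k)^3\,U(k',\rho')\le\frac{C}{(\rho-\rho')^2}\iint_{Q_\rho\cap\{w>k\}}(1+n^sc).
\]
Where $n\le\lambda\ell$, we use $n^sc\le\gamma(\lambda\ell)^s$. Where $n>\lambda\ell$, we use $n^sc\le\ell^{-p}(n/\lambda)^p\D$.
\end{proof}

Iterating the two lemmas together gives the local regularity criterion.

\begin{proposition}\label{PREG}
For every $P>1$ there are $\delta,\varepsilon,C_P>0$ such that, in every frame,
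\[
|Q_3\cap\{w>\delta/4\}|\le\varepsilon\qquad\Longrightarrow\qquad\iint_{Q_1}n^P\le C_P .
\]
\end{proposition}
\begin{proof}
Choose $\theta\in(0,1)$, and then $\delta$, such that
\[
\theta\le8^{-P-1},\qquad16^s\theta^{q-1}\le\frac12,\qquad\delta=\frac{\theta}{3C_1}.
\]
For $j\ge0$ let
\[
\rho_j=1+\frac1{j+1},\qquad k_j=\delta\Big(1-\frac1{2(j+1)}\Big),\qquad\lambda_j=8^j\lambda_0 ,
\]
where $\lambda_0\ge1$ is so large that $(j+2)^4\lambda_j^{-\mu}\le\delta$ for all $j$. Note that
\[
\rho_j-\rho_{j+1}\ge(j+2)^{-2},\qquad k_{j+1}-k_j\ge\tfrac\delta2(j+2)^{-2}.
\]
Write $V_j=V(\lambda_j,\rho_j)$ and $U_j=U(k_j,\rho_j)$. Since $k_j<\delta$, Lemma~\ref{LV} gives
\begin{equation}\label{RV}
V_{j+1}\le\tfrac23\theta V_j+C_1U_j .
\end{equation}
Lemma~\ref{LU} with $\ell=2^j$ gives
\begin{equation}\label{RU}
U_{j+1}\le C_3(j+2)^{10}\big(16^{sj}U_j^q+2^{-pj}V_j\big),
\end{equation}
where $C_3$ depends on $\delta$ and $\lambda_0$. Choose $j_0$ such that
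\begin{equation}\label{J0}
C_3(j+2)^{10}\big(M^q2^{-j}+M2^{-pj}\big)\le\delta M\theta\qquad\text{for all }j\ge j_0 .
\end{equation}

We now choose $\varepsilon$. Apply Lemma~\ref{LU} with $k=\delta/4$, $k'=\delta/2$, $\rho=3$, $\rho'=2$ and $\lambda=1$. Under the hypothesis of the proposition, this yields
\[
U_0\le C\delta^{-3}\big(\ell^s\varepsilon+\ell^{-p}M\big)\qquad\text{for all }\ell\ge1 .
\]
Taking first $\ell$ large and then $\varepsilon$ small, we arrange that $U_0\le\delta M\theta^{j_0}$.

We claim that for all $j\ge0$,
\begin{equation}\label{IND}
V_j\le M\theta^j,\qquad U_j\le\delta M\theta^j .
\end{equation}
The first inequality holds for $j=0$ by \eqref{VM}. The second holds for all $j\le j_0$, because $U_j\le U_0$. Suppose that both hold for some $j$. By \eqref{RV},
\[
V_{j+1}\le\big(\tfrac23\theta+C_1\delta\big)M\theta^j=M\theta^{j+1}.
\]
If $j\ge j_0$, then $16^{sj}U_j^q\le M^q2^{-j}\theta^j$ by the choice of $\theta$. So \eqref{RU} and \eqref{J0} give $U_{j+1}\le\delta M\theta^{j+1}$. This proves \eqref{IND}.

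Consequently $|Q_1\cap\{n>\lambda_j\}|\le V_j^q\le M^q\theta^j$, and
\[
\iint_{Q_1}n^P\le\lambda_0^P|Q_1|+M^q\sum_{j\ge0}\lambda_{j+1}^P\theta^j .
\]
The series converges because $8^P\theta\le\frac18$.
\end{proof}

Returning to the original variables, we obtain a bound on all of $\Omega$.

\begin{cor}\label{COR}
For every $P>1$ there are $r_0\in(0,r_*]$ and $C>0$ such that
\[
\int_{t_0-r_0^2}^{t_0}\int_\Omega n^P\le C\qquad\text{for all }t_0\in[t_*,\Tm).
\]
\end{cor}
\begin{proof}
Take $\delta$ and $\varepsilon$ from Proposition~\ref{PREG}, and take $r_0$ from Proposition~\ref{PSMALL} applied with $\delta/4$ and $\varepsilon$. For each $x_0$ and $t_0$ there is then $r\in[r_0,r_*]$ with
\[
\int_{t_0-r^2}^{t_0}\int_{\Omega\cap\{|x-x_0|<r\}}n^P\le C_P\,r^{d+2-\frac{2P}s}.
\]
The right-hand side is bounded for $r\in[r_0,r_*]$. Finitely many balls of radius $r_0$ with centers in $\overline\Omega$ cover $\Omega$, and the claim follows.
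\end{proof}

\section{Cases $s\ge2$ and $1\le s<2$}\label{S4}
Both theorems reduce to the following statement.

\begin{lemma}\label{LFIN}
If \eqref{HP} holds for some $p$, then $\Tm=\infty$ and $(n,c)$ satisfies \eqref{CLASS}.
\end{lemma}
\begin{proof}
Apply Corollary~\ref{COR} with $P=sq'$. For $t\in[t_*,\Tm)$ let $\Sigma=\Omega\times(t-r_0^2,t)$. By \eqref{DC} with $t_1=t-r_0^2$, \eqref{GU} and \eqref{GQ},
\[
\|\nabla c(\cdot,t)\|_{L^\infty(\Omega)}\le C\gamma r_0^{-1}+C\gamma\|n^s\|_{L^{q'}(\Sigma)}\le C .
\]
By Lemma~\ref{LLOC}, $n$ and $\nabla c$ are also bounded on $[0,t_*]$. Hence $b$ is bounded on $\Omega\times(0,\Tm)$. Since $P\ge q'$, \eqref{DN} gives in the same way
\[
\|n(\cdot,t)\|_{L^\infty(\Omega)}\le Cr_0^{-d}\|n_0\|_{L^1(\Omega)}+C\|n\|_{L^{q'}(\Sigma)}\le C .
\]
These bounds do not depend on $t$. The last assertion of Lemma~\ref{LLOC} then gives $\Tm=\infty$.
\end{proof}

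\begin{proof}[Proof of Theorem~\ref{T1}]
For $s\ge2$ we have $1-\frac s2\le0$. Thus every sufficiently small $p>0$ satisfies \eqref{HP}, whatever the values of $K$ and $\gamma$. Existence and boundedness follow from Lemma~\ref{LFIN}, and uniqueness from Lemma~\ref{LLOC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Condition \eqref{THR} says that $(1-\frac s2)K^2\gamma^2<\pi^2$, where $0<1-\frac s2\le\frac12$. Hence \eqref{HP} holds for $p$ slightly larger than $1-\frac s2$, and Lemmas~\ref{LFIN} and~\ref{LLOC} apply again.
\end{proof}

\end{document}
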